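\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\la{\langle}
\def\ra{\rangle}
\def\d{\mathrm{d}}
\def\f{\varphi}
\def\nt{\nabla^\tau}
\def\R{\mathbb{R}}
\def\G{\mathrm{G}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\T{\mathrm{T}}
\def\gg{\mathfrak{g}}
\def\su{\mathfrak{su}}
\def\so{\mathfrak{so}}
\def\hol{\mathfrak{hol}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\V{\mathcal{V}}
\def\vol{\mathrm{vol}}
\def\scal{\mathrm{scal}}
\def\Id{\mathrm{id}}
\def\tr{\mathrm{tr}}
\def\Par{\mathrm{Par}}
\def\cyc{\mathop{\mathfrak{S}}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\theoremstyle{definition}
\newtheorem{ere}[epr]{Remark}

\title[$\G_2$-structures with parallel torsion]{A short proof of the classification of $\G_2$-structures with parallel skew-symmetric torsion}
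\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the Moroianu--Semmelmann classification of $\G_2$-structures preserved by a metric connection with parallel skew-symmetric torsion. It uses neither the list of subalgebras of $\gg_2$ nor any earlier classification of geometries with torsion. If the curvature is not parallel, the first Bianchi identity leaves five ways of splitting the tangent bundle. Schur's lemma then gives the torsion, and one curvature formula identifies the geometry.
\end{abstract}

\maketitle

\section{Introduction}

A $3$-form $\tau$ on a Riemannian manifold $(M,g)$ defines a metric connection $\nt:=\nabla^g+\tau$ with torsion $2\tau$. Naturally reductive spaces, as well as Sasaki, nearly K\"ahler and nearly parallel $\G_2$-manifolds, all carry such a connection with $\nt\tau=0$ (see \cite{FI02}, \cite{CMS21}). Cleyton and Swann \cite{CS04} classified these geometries when the holonomy representation is irreducible. The reducible case was studied by means of Riemannian submersions in \cite{CMS21} and \cite{MS24}, and the case $\d\tau=0$ was settled in \cite{MS26}.

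Suppose that $\dim M=7$ and that $\nt$ preserves a $\G_2$-structure. Friedrich \cite{F07} treated the cocalibrated structures with non-abelian holonomy by going through the eight non-abelian subalgebras of $\gg_2$. Moroianu and Semmelmann \cite[Thm.~1.1]{MSe25} then obtained the general classification. Their proof, the only one we know of, relies on the standard decomposition of \cite{CMS21}, on a theorem of \cite{MS24} about nearly K\"ahler manifolds with reducible holonomy, and on the list of subalgebras and several curvature computations from \cite{F07}. The purpose of this note is to prove their theorem directly, without these results.

To state it, let $\gamma$ be a closed $2$-form on a Riemannian manifold $(N,g^N)$. We denote by $N_\gamma$ the {\em local circle bundle} $\R\times N$ with metric
$$\xi\otimes\xi+g^N,\qquad\text{where}\quad \xi=\d t+\zeta,\quad \d\zeta=2\gamma\ .$$
Thus $N_0$ is the Riemannian product. Forms on $N$ are identified with their pull-backs, and $\star$ is the Hodge operator in dimension $6$. The triple $(i,j,k)$ is always an even permutation of $(1,2,3)$, and $\xi_{123}:=\xi_1\wedge\xi_2\wedge\xi_3$. The remaining terms are recalled in \S\ref{models}. Since the result is local, we may pass to the universal cover, and we assume throughout that $M$ is connected and simply connected.

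\begin{ath}[Moroianu--Semmelmann]\label{main}
Let $(M^7,g)$ carry a $\G_2$-structure $\f$ and a $3$-form $\tau$ with $\nt\tau=0$ and $\nt\f=0$. Let $R^\tau$ be the curvature of $\nt$, and let $d$ be the dimension of the space $\Par(\nt)$ of $\nt$-parallel vector fields. Then, up to local isomorphism, $(M,g,\tau,\f)$ belongs to one of the following cases.
\begin{enumerate}
\item $\nt R^\tau=0$, so $(M,g)$ is naturally reductive and locally homogeneous.
\item $\tau=0$ and $\f$ is torsion-free.
\item $d=1$, $M=N_\gamma$ for an almost Hermitian $6$-manifold $(N,g^N,\omega)$, and
$$\tau=\xi\wedge\gamma+\sigma,\qquad \f=\xi\wedge\omega+\psi\ ,$$
where $\psi$ is a $\nt$-parallel form of type $(3,0)+(0,3)$ on $\xi^\perp$ with $|\psi|^2=4$. Moreover, one of the following holds:
\begin{enumerate}
\item $\gamma=0$, $\sigma=0$, and $(N,g^N,\omega,\psi)$ is Calabi-Yau;
\item $\gamma=0$, $N$ is strict nearly K\"ahler, $\sigma=-\frac16\star\d\omega$, and $\psi$ is a constant linear combination of $\sigma$ and $\star\sigma$;
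\item $\gamma=\alpha\omega$, $\sigma=0$, $N$ is K\"ahler-Einstein with scalar curvature $72\alpha^2>0$, and $M$ is $\alpha$-Sasaki;
\item $N$ is the nearly K\"ahler twistor space of an anti-self-dual Einstein $4$-manifold of positive scalar curvature, $\gamma=b(\omega_\H-2\omega_\V)$ with $b\in\R^*$, and $\sigma$, $\psi$ are as in {\rm(b)};
\item $N=K^4\times\Sigma^2$ is a product of K\"ahler-Einstein manifolds, $\sigma=0$, and $\gamma=b\,\omega^K+a\,\omega^\Sigma$ with $a,b\in\R^*$ and
$$\scal^K=16b(a+2b),\qquad\scal^\Sigma=8a(a+2b)\ .$$
In particular, either $\scal^K+\scal^\Sigma>0$ and $\scal^\Sigma\ne0$, or $\scal^K=\scal^\Sigma=0$.
\end{enumerate}
\item $d\ge2$ and $\f=\xi_{123}+\sum_i\xi_i\wedge\beta_i$, where the vector fields $\xi_i$ and the $2$-forms $\beta_i$ are $\nt$-parallel and as in \eqref{fb}. Moreover, one of the following holds:
\begin{enumerate}
\item $M=S^3\times K$ or $M=\R^3\times K$, where $(K^4,\beta_i)$ is hyperk\"ahler, the first factor has sectional curvature $a^2$, and $\tau=a\,\xi_{123}$;
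\item $M=\R^2\times S$, where $S=K_{\alpha\omega^K}$ is $\alpha$-Sasaki with Reeb field $\xi_1$, the base $(K^4,\omega^K)$ is K\"ahler-Einstein with scalar curvature $32\alpha^2>0$, the fields $\xi_2,\xi_3$ span $\R^2$, and $\tau=\alpha\,\xi_1\wedge\omega^K$;
\item $M$ has a $3$-$(\alpha,\delta)$-Sasaki structure $(\xi_i,\Phi_i)$ with $\delta=2\alpha$, the torsion is $\tau=-2\alpha\,\xi_{123}+\alpha\sum_i\xi_i\wedge\Phi_i$, and $\beta_i=\sum_lc_{il}\Phi_l$ for a constant matrix $(c_{il})\in\SO(3)$.
\end{enumerate}
\item $d=0$, and one of the following holds:
\begin{enumerate}
\item $M$ has a $3$-$(\alpha,\delta)$-Sasaki structure $(\xi_i,\Phi_i)$ with $\delta\ne2\alpha$, and
$$\tau=(\delta-4\alpha)\xi_{123}+\alpha\sum_i\xi_i\wedge\Phi_i,\qquad\f=\xi_{123}+\sum_i\xi_i\wedge\Phi_i\ ;$$
\item $\f$ is nearly parallel and $\tau=\lambda\f$ with $\lambda\in\R^*$.
\end{enumerate}
\end{enumerate}
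\end{ath}

\begin{ere}
The cases are numbered as in \cite{MSe25}. The models are written there with $\alpha>0$ in (3)(c) and $b=\frac12$ in (3)(d). We leave these constants free, because the normalization requires a homothety and possibly a change of sign of $\f$. Local homogeneity in case (1) is the Ambrose--Singer theorem \cite{AS58}.
\end{ere}

Three observations make the proof short. First, a non-zero element of $\gg_2$ has rank $4$ or $6$, and in the first case its kernel is associative. Together with the Bianchi identity, this leaves five possible splittings of $\T M$ when $\nt R^\tau\neq0$ (Proposition \ref{split}). Second, the holonomy algebra need not be identified: since $\Lambda^3\R^7\simeq\mathrm{Sym}^2\R^7\oplus\R^7$, the dimensions of the irreducible summands already determine the parallel $3$-forms. Third, one formula (Lemma \ref{key}) gives all the curvature information needed in the presence of an associative splitting. It yields the twistor space in (3)(d), the three subcases of (4), and the Reeb fields in (5)(a).

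Several ingredients come from earlier work. Cleyton and Swann \cite{CS04} observed that the torsion determines $R^\tau$ up to an algebraic curvature tensor, and that such tensors split along invariant subspaces. Lemma \ref{sub} is a form of the submersion construction of \cite{CMS21} (see also \cite{St22}, \cite{MS24}), and Lemma \ref{key} starts from the mixed Bianchi identity used in \cite{CMS21} and \cite{MSe25}. Invariant $3$-forms were listed algebra by algebra in \cite{F07}. From \cite{MSe25} we take the division according to $d$, the identity $\gamma_*\tau=0$, the commutator relations of Section \ref{d3}, and the auxiliary connection of Section \ref{d0}. The twistor description of nearly K\"ahler $6$-manifolds with a parallel $4+2$ splitting is known from \cite{BM01}, \cite{MS24}. Everything we use from these papers in the proof of Theorem \ref{main} is proved below.

The paper is organized as follows. Sections \ref{prel} and \ref{dist} contain the standard facts and the submersion lemma. Section \ref{red} determines the splittings, the torsion and the curvature. The cases $d=1$, $d\ge2$ and $d=0$ are read off in Sections \ref{d1}--\ref{d0}.

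\section{Preliminaries}\label{prel}

\subsection{Conventions}
The metric identifies vectors with $1$-forms, and $2$-forms with skew-symmetric endomorphisms by $A(X,Y)=g(AX,Y)$. Wedge products of orthonormal vectors have norm $1$. An endomorphism $A$ acts on forms by $A_*=\sum_iAe_i\wedge e_i\lrcorner$, so that $A_*B=[A,B]$ for $2$-forms $A,B$. We write $\tau_X:=X\lrcorner\tau$.

The curvature of a connection is $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We set $R(X,Y,Z,W)=g(R_{X,Y}Z,W)$ and $R(X\wedge Y)=R_{X,Y}$. With these signs, the Ricci form of a K\"ahler manifold is $\rho=-R(\omega)$. An oriented $4$-manifold is anti-self-dual and Einstein if and only if $R$ restricts to a scalar on $\Lambda^+$, and this scalar is then $-\frac1{12}\scal$ (see \cite{Be87}).

\subsection{$\G_2$- and $\SU(3)$-structures}
The group $\G_2\subset\SO(7)$ is the stabilizer of
$$\f=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}\ .$$
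We use three classical facts (see \cite{B87}, \cite[\S2]{B06}):
\begin{itemize}
\item[(G1)] $\G_2$ acts transitively on orthonormal pairs of vectors;
\item[(G2)] $\gg_2$ is orthogonal to the $2$-forms $X\lrcorner\f$;
\item[(G3)] $\Lambda^3\R^7\simeq\mathrm{Sym}^2\R^7\oplus\R^7$ as $\G_2$-representations.
\end{itemize}
Given orthonormal vectors $\xi_1,\xi_2$, put $\xi_3:=\f_{\xi_1}\xi_2$. The span $\V$ of $\xi_1,\xi_2,\xi_3$ is called an {\em associative} $3$-plane, and is oriented by $\vol^\V:=\xi_{123}$. Put $\H:=\V^\perp$ and $\nu_k:=\xi_i\wedge\xi_j$, so that $[\nu_i,\nu_j]=\nu_k$. By (G1), for every positive orthonormal basis $\{\xi_i\}$ of $\V$ we have
\begin{equation}\label{fb}
\f=\xi_{123}+\sum_i\xi_i\wedge\beta_i,\qquad \beta_i^2=-\Id_\H,\qquad\beta_i\beta_j=-\beta_j\beta_i=-\beta_k\ .
\end{equation}
The $\beta_i$ form an orthogonal basis of $\Lambda^+\H$ with $|\beta_i|^2=2$, and $\xi_k\lrcorner\f=\nu_k+\beta_k$.

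\begin{elem}\label{rank}
If $A\in\gg_2$ is non-zero and $\dim\ker A\ge2$, then $\ker A$ is an associative $3$-plane $\V$, and $A\in\Lambda^-\H$.
\end{elem}
\begin{proof}
If $A$ annihilates $\xi_1$ and $\xi_2$, it annihilates $\xi_3$, so $A\in\Lambda^2\H$. By (G2) it is orthogonal to the $\beta_k$, hence anti-self-dual. A non-zero anti-self-dual form is invertible on $\H$.
\end{proof}

A unit vector $\xi=\xi_1$ induces on $\D:=\xi^\perp$ an $\SU(3)$-structure $(\omega,\psi)$ through $\f=\xi\wedge\omega+\psi$. Explicitly,
\begin{equation}\label{su3}
\omega=\beta_1+\nu_1,\qquad\psi=\xi_2\wedge\beta_2+\xi_3\wedge\beta_3,\qquad\star\psi=\xi_3\wedge\beta_2-\xi_2\wedge\beta_3\ .
\end{equation}
The real forms of type $(3,0)+(0,3)$ are spanned by $\psi$ and $\star\psi$. Let $\sigma$ be such a form. A form $\gamma$ of type $(1,1)$ acts on the complex volume form $\psi+\sqrt{-1}\star\psi$ as multiplication by $-\sqrt{-1}\la\gamma,\omega\ra$, whence
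\begin{equation}\label{trace}
\gamma_*\sigma=\la\gamma,\omega\ra\star\sigma\ .
\end{equation}

\subsection{The model geometries}\label{models}
An {\em $\alpha$-Sasaki structure} consists of a unit Killing field $\xi$ and an orthogonal complex structure $\Phi$ on $\xi^\perp$ with $\nabla^g_X\xi=\alpha\Phi X$ and $\nabla^g_X\Phi=\alpha\,\xi\wedge X$. These two equations say precisely that $\xi$ and $\Phi$ are $\nt$-parallel for $\tau=\alpha\,\xi\wedge\Phi$, because then $-\tau_X\xi=\alpha\Phi X$ and $-[\tau_X,\Phi]=\alpha\,\xi\wedge X$.

A {\em $3$-$(\alpha,\delta)$-Sasaki structure} \cite{AD20}, with $\alpha\ne0$, consists of orthonormal Killing fields $\xi_1,\xi_2,\xi_3$ and orthogonal complex structures $\Phi_i$ on their orthogonal complement, such that
\begin{equation}\label{3ad}
\Phi_i\Phi_j=-\Phi_k,\qquad\d\xi_k=2\alpha\Phi_k-2\delta\,\xi_i\wedge\xi_j\ .
\end{equation}
(Our $\Phi_i$ is denoted by $\Phi_i^H$ in \cite{MSe25}.)

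An almost Hermitian manifold is {\em strict nearly K\"ahler} if $(\nabla^g_XJ)X=0$ and $\nabla^g_XJ\ne0$ for all $X\ne0$. Let $K$ be an anti-self-dual Einstein $4$-manifold with $\scal^K>0$. Its {\em twistor space} is the sphere bundle $Z=\{\beta\in\Lambda^+\T K\mid\beta^2=-\Id\}$. The nearly K\"ahler metric of $Z$ makes $Z\to K$ a Riemannian submersion, with the Levi-Civita horizontal distribution and with round fibres of curvature $\frac16\scal^K$. At a point $\beta$, the almost complex structure is $\beta$ on the horizontal space and $\dot\beta\mapsto-\beta\circ\dot\beta$ on the vertical space \cite{ES85}. We write $\omega_\H$ and $\omega_\V$ for the horizontal and vertical parts of the fundamental form.

Finally, $\f$ is {\em nearly parallel} if $\d\f$ is a non-zero constant multiple of $*\f$.

\subsection{Metric connections with parallel skew-symmetric torsion}
If $\beta$ is a $\nt$-parallel form, then $\d\beta=-\sum_ie_i\wedge(\tau_{e_i})_*\beta$, that is,
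\begin{equation}\label{dbeta}
\d\beta=2\sum_i\tau_{e_i}\wedge(e_i\lrcorner\beta)\ .
\end{equation}
A $\nt$-parallel vector field $\xi$ satisfies $\nabla^g\xi=\tau_\xi$, so it is Killing and $\d\xi=2\tau_\xi$.

If $\nt\tau=0$, the first Bianchi identity reads
\begin{equation}\label{bianchi}
\cyc_{XYZ}R^\tau(X,Y,Z,W)=4\cyc_{XYZ}g(\tau_XY,\tau_ZW)\ .
\end{equation}
The right hand side is a parallel $4$-form $\Omega$. Thus $R^\tau-\frac13\Omega$ satisfies the torsion-free Bianchi identity, and so $R^\tau$ is pair symmetric. In other words, $R^\tau$ is a symmetric endomorphism of $\Lambda^2\T M$ with image in the holonomy algebra $\hol$. The same is then true of each derivative $\nt_UR^\tau$. As $\Omega$ is parallel, {\em $\nt_UR^\tau$ satisfies the torsion-free Bianchi identity}.

\section{$\nt$-parallel distributions}\label{dist}

In this section $\tau$ is an arbitrary $3$-form. Let $\T M=\F\oplus\E$ be a $\nt$-parallel orthogonal splitting with $\tau(\F,\F,\E)=0$. For a local orthonormal frame $\{\xi_i\}$ of $\F$ put $\gamma_i:=\tau_{\xi_i}|_\E$, and put $\sigma:=\tau|_\E$. Consider the metric connection on $\E$ given by
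$$D:=\nt-2\sum_i\xi_i\otimes\gamma_i\ .$$

\begin{elem}\label{sub}
Locally, $\F$ is the vertical distribution of a Riemannian submersion $\pi:M\to N$. Every $\nt$-parallel form on $\E$ which is annihilated by all $(\gamma_i)_*$ is $D$-parallel and descends to $N$. If $\sigma$ descends to $N$, then $D$ is the pull-back of $\nabla^{g^N}+\sigma$, and the curvature of this connection is
\begin{equation}\label{RN}
R^N(\beta)=R^\tau(\beta)|_\E-4\sum_i\la\gamma_i,\beta\ra\gamma_i,\qquad\forall\beta\in\Lambda^2\E\ .
\end{equation}
\end{elem}
\begin{proof}
Let $V,V'$ be sections of $\F$ and $X,Y$ sections of $\E$. The torsion formula $[U,U']=\nt_UU'-\nt_{U'}U-2\tau_UU'$ gives
$$[V,V']\in\F,\qquad[V,X]^\E=D_VX,\qquad[X,Y]^\F=-2\sum_i\gamma_i(X,Y)\xi_i\ .$$
Hence $\F$ is integrable, and a tensor on $\E$ descends to the local leaf space $N$ if and only if it is annihilated by all $D_V$. This applies to $g|_\E$ and to the forms in the statement. If $X,Y$ are horizontal lifts, then $D_VY=0$, while $D_XY=(\nabla^g_XY)^\E+\sigma_XY$ is the lift of $\nabla^{g^N}_XY+\sigma_XY$. So $D$ is the pull-back connection. Finally, $D$ and $\nt$ agree in the directions of $\E$, so their curvatures on $(X,Y)$ differ only through the bracket term. The difference is $2\sum_i\xi_i([X,Y])\gamma_i=-4\sum_i\gamma_i(X,Y)\gamma_i$.
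\end{proof}

The lemma applies in particular when $\F$ is spanned by a $\nt$-parallel unit vector field $\xi$. In this case $\xi$ is Killing and $\d\xi=2\gamma$, where $\gamma=\tau_\xi$. Writing $\xi=\partial/\partial t$ in local coordinates, we see that $M$ is locally $N_\gamma$.

\section{$\G_2$-structures with torsion}\label{red}

From now on $(M,g,\tau,\f)$ is as in Theorem \ref{main}, so $\hol\subset\gg_2$. We leave case (1) aside and assume that $\nt R^\tau$ does not vanish identically. Since $M$ is simply connected, $\hol$-invariant subspaces and tensors at a point extend to parallel distributions and tensor fields.

\begin{epr}\label{split}
One of the following holds:
\begin{itemize}
\item $\T M$ is $\hol$-irreducible;
\item $\T M=\R\xi\oplus\D$, with $\xi$ parallel and $\D$ irreducible;
\item $\T M=\V\oplus\H$, with $\V$ parallel and associative, and $\H$ irreducible.
\end{itemize}
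\end{epr}
\begin{proof}
We work at a point where $W:=\nt_UR^\tau\ne0$ for some vector $U$. If there is an invariant $2$-plane, the associative $3$-plane containing it is invariant too. So if there is no invariant $3$-plane, there is no invariant subspace of dimension $2$, $3$, $4$ or $5$, and we are in one of the first two cases.

Now let $\V$ be any invariant $3$-plane and $\H:=\V^\perp$. Take $V,V'\in\V$ and $X,Y\in\H$. As $W$ is symmetric with image in $\hol$, we have $W_{X,V}=0$. The Bianchi identity for $W$ then gives $W(X,Y,V,V')=0$. Thus $W_{V,V'}$ annihilates $\H$, and $W_{X,Y}$ annihilates $\V$. By Lemma \ref{rank}, $W_{V,V'}=0$. Hence some $W_{X,Y}$ is non-zero, and the same lemma shows that $\V$ is associative and that $W$ takes values in $\Lambda^-\H$.

Diagonalize $W=\sum_rw_r\,\theta_r\otimes\theta_r$ in an orthonormal basis of $\Lambda^-\H$. The Bianchi identity reads $0=\sum_rw_r\,\theta_r\wedge\theta_r=-(\tr W)\vol^\H$, so $W$ has rank at least $2$. Its image therefore generates the Lie algebra $\Lambda^-\H\simeq\su(2)$, which acts irreducibly on $\H$.
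\end{proof}

Splitting $\V$ further in the last case, we obtain five types, labelled below by the dimensions of the irreducible summands. By (G3), the space of parallel $3$-forms has dimension $s+d$, where $s$ is the dimension of the space of parallel symmetric endomorphisms. The non-trivial summands occur with multiplicity one, so by Schur's lemma $s$ is their number plus $\frac12d(d+1)$. In each row of the following table, the last column lists $s+d$ linearly independent parallel $3$-forms, which therefore form a basis.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
\text{type}&d&s&\text{basis of the parallel $3$-forms}\\ \hline
7&0&1&\f\\
4+3&0&2&\vol^\V,\ \ \f\\
6+1&1&2&\xi\wedge\omega,\ \ \psi,\ \ \star\psi\\
4+2+1&1&3&\xi\wedge\beta_1,\ \ \xi\wedge\nu_1,\ \ \psi,\ \ \star\psi\\
4+1+1+1&3&7&\vol^\V,\ \ \xi_l\wedge\beta_m\quad(1\le l,m\le3)
\end{array}
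\end{equation}
Here $\xi=\xi_1$ is parallel when $d=1$, and the whole frame $\{\xi_i\}$ of $\V$ is parallel when $d=3$.

By \eqref{table} and \eqref{su3}, in the three types with a $4$-dimensional summand the torsion has the form
\begin{equation}\label{tau}
\tau=a\,\vol^\V+\sum_i\xi_i\wedge\gamma_i,\qquad a\in\R,\quad\gamma_i\in\Lambda^+\H\ .
\end{equation}

\begin{elem}\label{key}
In these three types, put $\kappa_k:=4\big(a\gamma_k-[\gamma_i,\gamma_j]\big)$. Then
$$R^\tau(\nu_k)=-R^\tau(\beta_k)=\kappa_k-\sum_l\la\kappa_k,\beta_l\ra\nu_l\ .$$
In particular, $d=3$ if and only if $\kappa_1=\kappa_2=\kappa_3=0$.
\end{elem}
\begin{proof}
Apply \eqref{bianchi} to $(X,Y,\xi_i,\xi_j)$ with $X,Y\in\H$. Two terms on the left vanish because the splitting is parallel, so
$$R^\tau(X,Y,\xi_i,\xi_j)=4\big(a\gamma_k(X,Y)+g(\gamma_iY,\gamma_jX)-g(\gamma_iX,\gamma_jY)\big)=\kappa_k(X,Y)\ .$$
Thus $\kappa_k$ is the $\Lambda^2\H$-component of $R^\tau(\nu_k)\in\Lambda^2\H\oplus\Lambda^2\V$. By (G2), $R^\tau(\nu_k)$ is orthogonal to each $\nu_l+\beta_l$, which determines the other component. By (G2) and the symmetry of $R^\tau$ we also have $R^\tau(\nu_k+\beta_k)=0$. Finally, $d=3$ if and only if $\V$ is flat, and the curvature of $\V$ is $\sum_kR^\tau(\nu_k)\otimes\nu_k$.
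\end{proof}

\section{The case $\dim\Par(\nt)=1$}\label{d1}

By \eqref{table} we have $\tau=\xi\wedge\gamma+\sigma$, where $\sigma=x\psi+y\star\psi$ and
$$\gamma=\alpha\omega\quad(\text{type }6+1),\qquad\gamma=b\beta_1+a\nu_1\quad(\text{type }4+2+1)\ ,$$
with constant coefficients. Taking $W=\xi$ in \eqref{bianchi} gives
$$0=-\cyc_{XYZ}\tau(X,Y,\gamma Z)=(\gamma_*\tau)(X,Y,Z)\ .$$
Hence $\gamma_*\sigma=0$, which by \eqref{trace} means that
\begin{equation}\label{alt}
\sigma=0\qquad\text{or}\qquad\la\gamma,\omega\ra=0\ .
\end{equation}
Apply Lemma \ref{sub} to $\F=\R\xi$. Locally $M=N_\gamma$, and $\gamma$, $\omega$, $\sigma$ descend to forms on $N$ which are parallel for $\nabla^{g^N}+\sigma$. The same holds for $\beta_1$ and $\nu_1$ in type $4+2+1$, and for $\psi$ if $\la\gamma,\omega\ra=0$.

\subsection{The case $\sigma=0$}
Here $N$ is K\"ahler. As $\omega=\xi\lrcorner\f$, we have $R^\tau(\omega)=0$ by (G2). So by \eqref{RN} the Ricci form of $N$ is
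\begin{equation}\label{rho}
\rho=4\la\gamma,\omega\ra\gamma\ .
\end{equation}
In type $6+1$ this reads $\rho=12\alpha^2\omega$. For $\alpha=0$, the form $\psi$ is parallel on $N$, which is case (3)(a). For $\alpha\ne0$, we have $\tau=\alpha\,\xi\wedge\omega$ and $\scal^N=72\alpha^2$, which is case (3)(c).

In type $4+2+1$, the local de Rham theorem gives $N=K\times\Sigma$, with K\"ahler forms $\omega^K=\beta_1$ and $\omega^\Sigma=\nu_1$. Now \eqref{rho} reads $\rho=4(a+2b)(b\,\omega^K+a\,\omega^\Sigma)$. Both factors are therefore Einstein, with the scalar curvatures stated in (3)(e), whose sum is $8(a+2b)^2$. Moreover $\kappa_1=4ab\beta_1$ and $\kappa_2=\kappa_3=0$, so $ab\ne0$ by Lemma \ref{key}. This is case (3)(e).

\subsection{The case $\sigma\ne0$}
Let $J$ be the almost complex structure of $N$ defined by $\omega$. Each $\sigma_X$ anti-commutes with $J$, and $\sigma_X\neq0$ for $X\ne0$. Thus $\nabla^{g^N}_XJ=-[\sigma_X,J]=2J\sigma_X$, and $N$ is strict nearly K\"ahler. By \eqref{dbeta} and \eqref{trace} we have $\d\omega=2\omega_*\sigma=6\star\sigma$, so $\sigma=-\frac16\star\d\omega$. The form $\psi$ is a constant linear combination of $\sigma$ and $\star\sigma$. If $\gamma=0$, this is case (3)(b).

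If $\gamma\ne0$, then \eqref{alt} forces the type to be $4+2+1$, with $a=-2b\neq0$. So $\gamma=b(\beta_1-2\nu_1)$, and it remains to recognize $N$ as a twistor space. By \eqref{su3}, the forms in \eqref{tau} are
$$\gamma_1=b\beta_1,\qquad\gamma_2=x\beta_2-y\beta_3,\qquad\gamma_3=y\beta_2+x\beta_3\ .$$
With $r:=\sqrt{x^2+y^2}>0$ they satisfy
\begin{equation}\label{comm}
[\beta_1,\gamma_2]=-2\gamma_3,\qquad[\beta_1,\gamma_3]=2\gamma_2,\qquad[\gamma_2,\gamma_3]=-2r^2\beta_1\ .
\end{equation}
Hence $\kappa_1=8(r^2-b^2)\beta_1$ and $\kappa_2=\kappa_3=0$. Apply Lemma \ref{sub} again, now to $\F=\V$. Since $\tau|_\H=0$, we get a submersion $\pi:M\to K$ onto a $4$-manifold such that $D=\pi^*\nabla^{g^K}$. By \eqref{RN} and Lemma \ref{key},
$$R^K(\beta_k)=-\kappa_k-4\sum_l\la\gamma_l,\beta_k\ra\gamma_l=-8r^2\beta_k,\qquad k=1,2,3\ .$$
Thus $K$ is anti-self-dual and Einstein, with $\scal^K=96r^2$.

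Through the identification $\H=\pi^*\T K$, the form $\beta_1$ defines a map $F:M\to Z$ to the twistor space of $K$, covering $\pi$. Since $\beta_1$ is $\nt$-parallel, the vertical part of $\d F(U)$ is $D_U\beta_1=2\sum_l\xi_l(U)[\beta_1,\gamma_l]$. So $\d F$ maps $\H$ isometrically onto the horizontal space, and carries $J|_\H=\beta_1$ to the tautological complex structure. Moreover, by \eqref{comm},
$$\d F(\xi)=0,\qquad\d F(\xi_2)=-4\gamma_3,\qquad\d F(\xi_3)=4\gamma_2=-\beta_1\circ\d F(\xi_2)\ .$$
Therefore $F$ induces a local diffeomorphism $N\to Z$, which preserves the almost complex structures because $J\xi_2=\xi_3$. The forms $\gamma_2,\gamma_3$ are orthogonal of norm $\sqrt2\,r$, and the fibres of $Z$ have radius $\sqrt2$ in $\Lambda^+\T K$. In the metric of $N$ the fibres are thus round of radius $\frac1{4r}$, that is, of curvature $\frac16\scal^K$. So $N$ is locally the nearly K\"ahler twistor space of $K$, with $\omega_\H=\beta_1$ and $\omega_\V=\nu_1$. This is case (3)(d).

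\section{The case $\dim\Par(\nt)\ge2$}\label{d3}

Here $d=3$, and the $\xi_i$, $\beta_i$, $\gamma_i$ are parallel. Lemma \ref{key} gives
\begin{equation}\label{lie}
[\gamma_i,\gamma_j]=a\gamma_k,\qquad R^\tau|_{\Lambda^+\H}=0\ .
\end{equation}

\subsection{The case $\gamma_1=\gamma_2=\gamma_3=0$}
We have $\tau=a\,\vol^\V$, so $\V$ and the $\beta_i$ are $\nabla^g$-parallel. Thus $M$ is locally the product of a $3$-manifold and a hyperk\"ahler $4$-manifold. The orthonormal frame $\{\xi_i\}$ of the first factor satisfies $[\xi_i,\xi_j]=-2\tau_{\xi_i}\xi_j=-2a\xi_k$. This factor is therefore $\R^3$ if $a=0$, and $\SU(2)$ with a bi-invariant metric of curvature $a^2$ otherwise. This is case (4)(a).

\subsection{The case $a=0$, with some $\gamma_i\neq0$}
By \eqref{lie} the $\gamma_i$ commute in $\Lambda^+\H\simeq\so(3)$, so they are collinear. After a constant rotation of the frame $\{\xi_i\}$ we have $\tau=\alpha\,\xi_1\wedge\Phi$, where $\alpha>0$ and $\Phi\in\Lambda^+\H$ is a parallel complex structure. Then $\xi_2$ and $\xi_3$ are $\nabla^g$-parallel, so locally $M=\R^2\times S$, and $(\xi_1,\Phi)$ is an $\alpha$-Sasaki structure on $S$. By Lemma \ref{sub} for $\F=\V$, the form $\Phi$ descends to a K\"ahler form $\omega^K$ on the leaf space $K$, and $S=K_{\alpha\omega^K}$. By \eqref{RN} and \eqref{lie}, the Ricci form of $K$ is $4\alpha^2|\Phi|^2\Phi=8\alpha^2\omega^K$. This is case (4)(b).

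\subsection{The case $a\ne0$, with some $\gamma_i\neq0$}
Put $\alpha:=-\frac a2$ and $\Phi_i:=\frac1\alpha\gamma_i$. By \eqref{lie} we have $[\Phi_i,\Phi_j]=-2\Phi_k$. So $\beta_i\mapsto\Phi_i$ is a non-zero endomorphism of the simple Lie algebra $\Lambda^+\H\simeq\so(3)$. It is therefore an automorphism, i.e.\ a rotation, and it is parallel. In particular the $\Phi_i$ are complex structures with $\Phi_i\Phi_j=-\Phi_k$. Finally, the $\xi_k$ are Killing and $\d\xi_k=2\tau_{\xi_k}=2\alpha\Phi_k-4\alpha\nu_k$, which is \eqref{3ad} with $\delta=2\alpha$. This is case (4)(c).

\section{The case $\dim\Par(\nt)=0$}\label{d0}

In type $7$ we have $\tau=\lambda\f$ by \eqref{table}. If $\lambda=0$, we are in case (2). Otherwise \eqref{dbeta} gives $\d\f=2\lambda\sum_i\f_{e_i}\wedge\f_{e_i}=12\lambda*\f$, which is case (5)(b).

In type $4+3$, the table gives $\tau=a\,\vol^\V+\alpha\sum_i\xi_i\wedge\beta_i$ with constants $a,\alpha$, in every positive orthonormal frame of $\V$. Put $\mu:=a+2\alpha$. By Lemma \ref{key},
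$$R^\tau(\nu_k)=4\alpha\mu(\beta_k-2\nu_k)\qquad\text{and}\qquad\alpha\mu\ne0\ .$$
Let $S:=-2\mu\,\vol^\V$, so that $S_U=-2\mu\sum_k\xi_k(U)\nu_k$. The connection $\nabla^{\tau+S}$ preserves $\V$. As $S$ is $\nt$-parallel, its curvature is $R^\tau_{U,U'}+2S_{\tau_UU'}+[S_U,S_{U'}]$. On $\V$, the coefficient of $\nu_k$ in this expression is the $2$-form
\begin{align*}
R^\tau(\nu_k)-4\mu\,\tau_{\xi_k}+4\mu^2\nu_k
&=4\mu\big(\alpha(\beta_k-2\nu_k)-(a\nu_k+\alpha\beta_k)+\mu\nu_k\big)\\
&=4\mu(\mu-a-2\alpha)\nu_k=0\ .
\end{align*}
We may therefore choose the frame $\{\xi_k\}$ to be $\nabla^{\tau+S}$-parallel. Then the $\xi_k$ are Killing, and
$$\d\xi_k=2(\tau+S)_{\xi_k}=2\alpha\beta_k-2(a+4\alpha)\nu_k\ .$$
This is \eqref{3ad} with $\Phi_k=\beta_k$ and $\delta=a+4\alpha$. Since $a=\delta-4\alpha$ and $\delta-2\alpha=\mu\ne0$, we are in case (5)(a). The proof of Theorem \ref{main} is complete. \qed

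\begin{ere}
Conversely, the models do carry parallel $\G_2$-structures with parallel torsion. This is not part of Theorem \ref{main}; it is shown in \cite{MSe25}, and in \cite{AD20} for $3$-$(\alpha,\delta)$-Sasaki manifolds. For the circle bundles it also follows from Lemma \ref{sub}, which does not assume $\nt\tau=0$. Indeed, in each case of (3) the forms $\gamma,\omega,\sigma$ are annihilated by $\gamma_*$ and are parallel for $\nabla^{g^N}+\sigma$ (see \cite{BM01}, \cite{R93} for the nearly K\"ahler cases). On $N_\gamma$ the field $\xi$ is $\nt$-parallel, and by Lemma \ref{sub} so are $\gamma$, $\omega$, $\sigma$, hence also $\tau$. If $\sigma\ne0$, it provides $\psi$. If $\sigma=0$, then \eqref{rho} is equivalent to $R^\tau(\omega)=0$. This says that the bundle of $(3,0)$-forms on $\xi^\perp$ is flat, so a parallel $\psi$ exists locally. The same argument with $N=K\times\R^2$ gives (4)(b).
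\end{ere}

\begin{thebibliography}{99}

\bibitem{AD20}
I. Agricola, G. Dileo.
{\sl Generalizations of 3-Sasakian manifolds and skew torsion}.
Adv. Geom. {\bf 20}, 331--374 (2020).

\bibitem{AS58}
W. Ambrose, I. M. Singer.
{\sl On homogeneous Riemannian manifolds}.
Duke Math. J. {\bf 25}, 647--669 (1958).

\bibitem{BM01}
F. Belgun, A. Moroianu.
{\sl Nearly K\"ahler 6-manifolds with reduced holonomy}.
Ann. Global Anal. Geom. {\bf 19}, 307--319 (2001).

\bibitem{Be87}
A. Besse.
{\sl Einstein manifolds}.
Springer, Berlin, 1987.

\bibitem{B87}
R. Bryant.
{\sl Metrics with exceptional holonomy}.
Ann. of Math. (2) {\bf 126}, 525--576 (1987).

\bibitem{B06}
R. Bryant.
{\sl Some remarks on $\G_2$-structures}.
Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109, G\"okova, 2006.

\bibitem{CMS21}
R. Cleyton, A. Moroianu, U. Semmelmann.
{\sl Metric connections with parallel skew-symmetric torsion}.
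Adv. Math. {\bf 378}, Paper No. 107519 (2021).

\bibitem{CS04}
R. Cleyton, A. Swann.
{\sl Einstein metrics via intrinsic or parallel torsion}.
Math. Z. {\bf 247}, 513--528 (2004).

\bibitem{ES85}
J. Eells, S. Salamon.
{\sl Twistorial construction of harmonic maps of surfaces into four-manifolds}.
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 12}, 589--640 (1985).

\bibitem{F07}
Th. Friedrich.
{\sl $\G_2$-manifolds with parallel characteristic torsion}.
Differential Geom. Appl. {\bf 25}, 632--648 (2007).

\bibitem{FI02}
Th. Friedrich, S. Ivanov.
{\sl Parallel spinors and connections with skew-symmetric torsion in string theory}.
Asian J. Math. {\bf 6}, 303--335 (2002).

\bibitem{MS24}
A. Moroianu, P. Schwahn.
{\sl Submersion constructions for geometries with parallel skew torsion}.
arXiv:2409.14421 (2024).

\bibitem{MS26}
A. Moroianu, P. Schwahn.
{\sl Geometries with parallel, skew-symmetric and closed torsion}.
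arXiv:2605.13227 (2026).

\bibitem{MSe25}
A. Moroianu, U. Semmelmann.
{\sl $\G_2$-structures with parallel skew-symmetric torsion}.
arXiv:2510.02899 (2025).

\bibitem{R93}
R. Reyes-Carri\'on.
{\sl Some special geometries defined by Lie groups}.
PhD Thesis, Oxford, 1993.

\bibitem{St22}
L. Stecker.
{\sl Canonical submersions in nearly K\"ahler geometry}.
arXiv:2211.14012 (2022).

\end{thebibliography}
\end{document}
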